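\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16.2cm,textheight=22cm,centering]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{definition}{Definition}[section]

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\val}[1]{\langle #1\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{A perfect difference set below the cubic barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\cS$ of positive integers is a perfect difference set if every $n\ge1$ has exactly one representation $n=a_n-b_n$ with $a_n,b_n\in\cS$. Erd\H{o}s asked how fast $a_n$ must grow. The greedy algorithm gives $a_n\ll n^3$, and Cilleruelo and Nathanson asked whether $a_n=o(n^3)$ is possible. We answer their question affirmatively, with a power saving: there is a perfect difference set with
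\[
a_n\ll n^{2.87}.
\]
The proof combines a truncated digit construction, of the kind used by Niu for asymptotic Sidon bases, with parabolas modulo a sliding window of three primes.
\end{abstract}

\subjclass[2020]{11B13, 11B34, 05D40}
\keywords{Perfect difference sets, Sidon sets, probabilistic method}

\maketitle

\section{Introduction}

\subsection{Infinite Sidon sets}
A set $\cS\subset\N$ is a \emph{Sidon set} if $x_1+x_2=x_3+x_4$ with all $x_i\in\cS$ forces $\{x_1,x_2\}=\{x_3,x_4\}$. Equivalently, no positive integer is a difference of two elements of $\cS$ in more than one way. Write $\cS(x)=|\cS\cap[1,x]|$.

Choosing elements greedily gives $\cS(x)\gg x^{1/3}$. Ajtai, Koml\'os and Szemer\'edi \cite{AKS81} gained a factor $(\log x)^{1/3}$, and Ruzsa \cite{Ru98} reached $\cS(x)=x^{\sqrt2-1+o(1)}$. Cilleruelo \cite{Ci14} obtained the same exponent with integers whose digits are discrete logarithms.

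Such digit constructions can also be made to represent prescribed integers. Pilatte \cite{Pi24} adapted Cilleruelo's construction to produce a Sidon set that is an asymptotic basis of order $3$. Niu \cite{Ni26} then showed that one of the three summands of $m$ can be kept below $m^{1-\eta}$ for a fixed $\eta>0$. His device is a truncation: only part of the digits of an element carry algebraic information, the others are left free, and the expansion stops earlier when the element has to be small. Here we apply this idea to differences.

\subsection{Perfect difference sets}
A set $\cS\subset\N$ is a \emph{perfect difference set} if every $n\in\N$ has exactly one representation
\[
n=a_n-b_n,\qquad a_n,b_n\in\cS .
\]
To build one, run through $n=1,2,\ldots$ and, whenever $n$ is not yet a difference, add a pair $\{b,b+n\}$ that preserves the Sidon property. Only $O(n^3)$ values of $b$ are excluded, so this gives $a_n\ll n^3$; see Lev \cite{Le04}.

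Erd\H{o}s \cite{Er80} asked how fast $a_n/n$ must increase. This is Problem \#1194 in Bloom's database \cite{Bl}. It is known that $a_n\ge n^{2-o(1)}$ for infinitely many $n$; see \cite{Bl} and Section \ref{sec:remarks}.

Answering a question of Lev, Cilleruelo and Nathanson \cite{CN08} turned Ruzsa's set into a perfect difference set with $\cS(x)\ge x^{\sqrt2-1-o(1)}$. Later work on the counting function is described by Ma and Wu \cite{MW26}. The method of \cite{CN08} supplies the missing differences by a very sparse sequence of pairs, so $a_n$ becomes very large. This led to the following question \cite[Problem 1]{CN08}, stated there for $b_n=a_n-n$.

\begin{problem}[Cilleruelo--Nathanson, 2008]\label{prob:CN}
Is there a perfect difference set with $a_n=o(n^3)$?
\end{problem}

To our knowledge, the greedy bound has not been improved before. We solve Problem \ref{prob:CN} with a power saving.

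\begin{theorem}\label{thm:main}
There is a perfect difference set $\cS\subset\N$ such that $a_n\ll n^{2.87}$ for all $n\ge1$.
\end{theorem}

The starting point is a variant of the parabola of Erd\H{o}s and Tur\'an \cite{ET41}. Let $p,p',p''$ be distinct odd primes, any two of which have product at least $D$. Then the points
\[
(n,\ n^2 \bmod pp'p''),\qquad 1\le n<D,
\]
form a Sidon set. Indeed, a nontrivial additive quadruple gives $pp'p''\mid uv$ with $0<|u|,|v|<D$, and then two of the primes divide the same factor. Three primes cost more digits than a single prime of size $D$, but they can be replaced one at a time as $n$ grows. After suitable shifts, the two primes common to neighbouring ranges of $n$ are enough to exclude coincidences between these ranges. The free digits left by the truncation are used to avoid coincidences with all earlier ranges. Treating nearby scales algebraically and distant scales by counting goes back to Ruzsa \cite{Ru98}. However, we cannot delete bad elements as he does, because every $n$ has to be represented.

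\subsection{Structure of this paper}
Section \ref{sec:prelim} collects facts about digit vectors and random homomorphisms. Section \ref{sec:construction} defines the set $\cS$. Section \ref{sec:sidon} bounds the size of its elements and shows that neighbouring ranges never conflict. Section \ref{sec:perfect} deals with distant ranges and proves Theorem \ref{thm:main}. Section \ref{sec:remarks} discusses what remains open. The only outside result needed in the proof is Bertrand's postulate.

\section{Notation and Preliminaries}\label{sec:prelim}

We write $\N=\{1,2,\ldots\}$, and $[n\bmod m]$ for the least nonnegative residue of $n$ modulo $m$. The symbols $O$, $\ll$ and $\asymp$ have their usual meaning. A \emph{sign} is an element of $\{1,-1\}$. In this section $B\ge4$ and $s\ge1$ are integers.

\begin{definition}
Let $V$ be the free abelian group with basis $e_0,e_1,\ldots$. The \emph{digits} of $\tau=\sum_i\tau^{(i)}e_i\in V$ are the integers $\tau^{(i)}$, and its \emph{value} is
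\[
\val\tau:=\sum_i\tau^{(i)}B^i .
\]
We call $\tau$ \emph{reduced} if all its digits lie in $(-B/2,B/2)$.
\end{definition}

\begin{lemma}\label{lem:digits}
Distinct reduced vectors have distinct values. If $\tau$ is reduced and $\tau^{(N)}\ne0$, then $|\val\tau|>B^N/2$.
\end{lemma}

\begin{proof}
The integers in $(-B/2,B/2)$ are distinct modulo $B$, so the digits can be read from the value one after another. If $M\ge N$ is the position of the last nonzero digit, then
\[
|\val\tau|\ge B^M-\frac{B-1}{2}\sum_{i<M}B^i>\frac{B^M}{2}. \qedhere
\]
\end{proof}

A \emph{random homomorphism} from $V$ to a finite abelian group $G$ sends $e_0,e_1,\ldots$ to independent uniform elements of $G$. Finitely many independent random homomorphisms together form a random homomorphism to the product of their target groups.

In the next three lemmas, $G$ is a finite product of cyclic groups whose orders are primes exceeding $s!B^s$, and $\Lambda\colon V\to G$ is a random homomorphism.

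\begin{lemma}\label{lem:indep}
If $r\le s$ and $\xi_1,\ldots,\xi_r$ are reduced and linearly independent over $\Q$, then $(\Lambda(\xi_1),\ldots,\Lambda(\xi_r))$ is uniformly distributed on $G^r$.
\end{lemma}

\begin{proof}
The matrix of digits has a nonzero $r\times r$ minor, of absolute value at most $s!B^s$. So the vectors stay linearly independent modulo the order of each cyclic factor of $G$. This gives uniformity in each factor, and the factors are independent.
\end{proof}

For positive integers $H\le B/2$ and $\ell$, put
\[
\cB_\ell:=\Big\{\sum_{0\le i<\ell}\tau^{(i)}e_i\in V:\ 0\le\tau^{(i)}<2H\Big\}.
\]
The next lemma rests on the collision count from the leftover hash lemma \cite{ILL89}.

\begin{lemma}\label{lem:fibres}
With probability at least $1-2|G|H^{-\ell}$, every element of $G$ has at least $H^\ell/(2|G|)$ preimages in $\cB_\ell$ under $\Lambda$.
\end{lemma}

\begin{proof}
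Let $\tau,\tau'$ be independent and uniform among the $H^\ell$ vectors of $\cB_\ell$ whose digits are less than $H$. For fixed $\Lambda$, let $\nu$ be the distribution of $\Lambda(\tau)$, and put $\nu_0=\nu-1/|G|$. Then $\sum_{\eta\in G}\nu(\eta)^2$ is the probability that $\Lambda(\tau-\tau')=0$. Averaging over $\Lambda$ and using Lemma \ref{lem:indep} with $r=1$, we get
\[
\mathbb E\sum_{\eta\in G}\nu_0(\eta)^2=\mathbb E\sum_{\eta\in G}\nu(\eta)^2-\frac1{|G|}\le H^{-\ell}.
\]
By Markov's inequality, $\sum_\eta\nu_0(\eta)^2\le1/(2|G|)$ with the stated probability. In that case the Cauchy--Schwarz inequality gives, for every $\eta\in G$,
\[
(\nu*\nu)(\eta)=\frac1{|G|}+(\nu_0*\nu_0)(\eta)\ge\frac1{2|G|}.
\]
The left side is the probability that $\Lambda(\tau+\tau')=\eta$. The vector $\tau+\tau'$ lies in $\cB_\ell$ and equals any given vector with probability at most $H^{-\ell}$. The lemma follows.
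\end{proof}

The last lemma uses an argument of Zyablov and Pinsker \cite{ZP81} for random linear codes.

\begin{lemma}\label{lem:tail}
Let $\cZ$ be a fixed finite set of pairs $(\xi,\eta)\in V\times G$ with $\xi$ reduced, and let $Y$ be the number of $\xi$ with $(\xi,\Lambda(\xi))\in\cZ$. For every $R\ge1$,
\[
\PP\Big(Y>B^s+R\frac{|\cZ|}{|G|}\Big)\le R^{-s}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the number of ordered, linearly independent $s$-tuples of vectors counted by $Y$. Lemma \ref{lem:indep} gives $\mathbb E\,T\le(|\cZ|/|G|)^s$. A rational subspace of dimension $r<s$ projects injectively onto some $r$ coordinates, so it contains at most $B^s$ reduced vectors. Choosing the vectors of a tuple one at a time, we find that $T\ge(Y-B^s)^s$ whenever $Y\ge B^s$. Now apply Markov's inequality to $T$.
\end{proof}

\section{Construction}\label{sec:construction}

\subsection{Parameters}
Take $\gamma=1.0696$, and put
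\begin{equation}\label{eq:alphabeta}
\begin{aligned}
\alpha&:=1+\frac2\gamma=2.86985\ldots,\\
\beta&:=1+\gamma^2-\frac1\gamma+\frac{\gamma+\gamma^2+\gamma^3}{1+\gamma}=2.86997\ldots.
\end{aligned}
\end{equation}
Fix the constants
\[
\eps=10^{-6},\qquad s=2/\eps,\qquad H=24^{1/\eps},\qquad B=24H=H^{1+\eps},\qquad P=B^{2s},
\]
and a prime $q$ with $4P<q<8P$. Then $P\ge s!B^s$ and $q\le P^{1+\eps}$.

Let $d$ be a sufficiently large integer. Define
\[
d_{-1}=d_0=0,\qquad d_j=\lceil d\gamma^j\rceil\quad(j\ge1),\qquad D_j=P^{d_j}.
\]
For $i\ge1$, let $m_i$ be the least prime exceeding $PD_i^{1/(1+\gamma)}$, and let $p_i$ be a prime with $16m_i<p_i<32m_i$. Thus
\begin{equation}\label{eq:growth}
D_{i+1}\asymp D_i^\gamma,\qquad p_i\asymp m_i\asymp D_i^{1/(1+\gamma)}\qquad(i\ge1),
\end{equation}
with constants independent of $d$. Since $d$ is large and $\gamma^2<1+\gamma$, we also have
\begin{equation}\label{eq:moduli}
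m_1<m_2<\cdots,\qquad m_jm_{j+1}\ge D_j\quad(j\ge1),\qquad m_j\le D_{j-2}\quad(j\ge3).
\end{equation}

\subsection{A truncated construction}
We say that $n\in\N$ has \emph{level} $t\ge0$ and \emph{stage} $j\ge1$ if
\[
P^t\le n<P^{t+1}\qquad\text{and}\qquad D_{j-1}\le n<D_j .
\]
The level determines the stage, by $d_{j-1}\le t<d_j$. Let $c\in\{0,\ldots,15\}$ be the integer whose binary digits are the parities of
\[
n,\qquad\lfloor n/m_j\rfloor,\qquad\lfloor n/m_{j+1}\rfloor,\qquad\lfloor n/m_{j+2}\rfloor .
\]
The pair $(t,c)$ is the \emph{class} of $n$. Put
\[
N(n):=2s(2t+d_2+1)+c,\qquad \sigma(n):=4HB^{N(n)}+\tfrac12[n\bmod 2].
\]
Both numbers depend only on the class, and different classes have different values of $N(n)$. Since $d_{j+1}\le2d_{j-1}+d_2$, we have
\begin{equation}\label{eq:marker}
B^{N(n)}\ge P^{2t+d_2+1}\ge 8D_{j+1}.
\end{equation}
The large digit $4H$ in position $N(n)$ will let us recognize classes in a sum. It is modelled on the separating digits of \cite{Ci14,Pi24,Ni26}. Finally, for $i\in\{j,j+1,j+2\}$ put
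\[
z_i(n):=[n\bmod m_i]+(i-j+1)m_i\in[m_i,4m_i).
\]
For given $i$, the integer $z_i(n)$ determines both $n$ modulo $m_i$ and the stage of $n$.

Now choose mutually independent random homomorphisms
\[
f_i,g_i\colon V\to\Z/q\Z\quad(i\ge0),\qquad h_i\colon V\to\Z/p_i\Z\quad(i\ge1).
\]
For $n$ of level $t$ and stage $j$, consider the following conditions on $\tau\in V$:
\begin{enumerate}[label=(\roman*)]
\item $f_i(\tau)\equiv0\pmod q$ for $0\le i<d_{j+1}$;
\item $g_i(\tau)\equiv\lfloor n/P^i\rfloor\pmod q$ for $d_{j-2}\le i\le t$;
\item $h_i(\tau)\equiv z_i(n)^2\pmod{p_i}$ for $j\le i\le j+2$.
\end{enumerate}
We abbreviate them as $\Lambda_t(\tau)=\psi(n)$. Here $\Lambda_t$ is a random homomorphism to a group of order
\begin{equation}\label{eq:W}
W_t=q^{d_{j+1}+t-d_{j-2}+1}p_jp_{j+1}p_{j+2}.
\end{equation}
All primes in \eqref{eq:W} exceed $s!B^s$, so the lemmas of Section \ref{sec:prelim} apply.

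We truncate the digit vector after $\ell(n)$ places, where $\ell(n)$ is the least integer with
\begin{equation}\label{eq:length}
H^{\ell(n)}\ge D_j^{3\eps}\max\{W_t,\ nD_{j-2}^2\}.
\end{equation}
A \emph{candidate} for $n$ is a vector $\tau\in\cB_{\ell(n)}$ with $\Lambda_t(\tau)=\psi(n)$. It gives two numbers
\[
x^{\pm}(n,\tau):=\sigma(n)+\val\tau\pm\frac n2 .
\]
They are integers with difference $n$, and they are positive by \eqref{eq:marker}. The first term in the maximum in \eqref{eq:length} leaves room for conditions (i)--(iii). The second leaves enough freedom to avoid differences coming from stages at most $j-2$.

We define Sidon sets $\emptyset=\cS_0\subset\cS_1\subset\cdots$ recursively. Call a candidate $\tau$ for $n$ \emph{good} if
\[
\cS_{n-1}\cup\{x^+(n,\tau),x^-(n,\tau)\}
\]
is a Sidon set, and \emph{bad} otherwise. If $n\notin\cS_{n-1}-\cS_{n-1}$ and there is a good candidate, let $\tau(n)$ be the one of least value, and form $\cS_n$ by adding the two points $x^\pm(n,\tau(n))$. We say that these points are added in the stage of $n$. In all other cases put $\cS_n=\cS_{n-1}$. Let
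\begin{equation}\label{eq:S}
\cS:=\bigcup_{n\ge1}\cS_n .
\end{equation}
For every outcome of the random choices, $\cS$ is a Sidon set. The task is to show that, with positive probability, a good candidate exists whenever one is needed.

\section{The Sidon property}\label{sec:sidon}

We begin with the size of the elements.

\begin{lemma}\label{lem:size}
For every $n$ and every candidate $\tau$ for $n$, we have $x^\pm(n,\tau)\ll n^{2.87}$. The implied constant depends only on $d$.
\end{lemma}

\begin{proof}
The first two stages contain finitely many $n$, so assume that $n$ has level $t$ and stage $j\ge3$. By \eqref{eq:W}, \eqref{eq:growth} and \eqref{eq:alphabeta},
\[
W_t\ll\Big(\frac{nD_{j+1}}{D_{j-2}}\,(D_jD_{j+1}D_{j+2})^{1/(1+\gamma)}\Big)^{1+\eps}
\ll\big(nD_{j-1}^{\beta-1}\big)^{1+\eps}\le n^{\beta(1+\eps)}.
\]
Also $nD_{j-2}^2\ll n^\alpha$ and $D_j^{3\eps}\ll n^{4\eps}$. As $\alpha<\beta<2.9$, the minimality of $\ell(n)$ gives $H^{\ell(n)}\ll n^{\beta+7\eps}$. Hence
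\[
\val\tau<B^{\ell(n)}=H^{(1+\eps)\ell(n)}\ll n^{\beta+10\eps}\le n^{2.87}.
\]
Finally, $\sigma(n)\ll P^{2t}\le n^2$.
\end{proof}

The purpose of condition (i) is to separate $\val\tau$ from $\pm n/2$ in an equation. Let $\cE_1$ be the event that, for every $j\ge1$, the only reduced vector $\zeta$ with
\[
|\val\zeta|\le2D_j\qquad\text{and}\qquad f_i(\zeta)=0\quad(0\le i<d_j)
\]
is $\zeta=0$.

\begin{lemma}\label{lem:E1}
We have $\PP(\cE_1)\ge3/4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:digits}, at most $4D_j$ nonzero reduced vectors satisfy $|\val\zeta|\le2D_j$. By Lemma \ref{lem:indep}, each of them satisfies the $d_j$ equations with probability $q^{-d_j}$. So $\cE_1$ fails with probability at most $\sum_{j\ge1}4^{1-d_j}$, which is below $1/4$ for large $d$.
\end{proof}

In the rest of this section we study an equation
\begin{equation}\label{eq:quad}
x_1+x_2=x_3+x_4,\qquad x_a=\sigma(n_a)+\val{\tau_a}+\frac{\delta_an_a}{2}\quad(1\le a\le4).
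\end{equation}
Here $\delta_a$ is a sign, $\tau_a$ is a candidate for $n_a$, and $\tau_a=\tau_b$ whenever $n_a=n_b$. We assume that $n_1$ has stage $j$ and that $n_2,n_3,n_4$ have stage at most $j$.

\begin{lemma}\label{lem:classes}
After exchanging the indices $3$ and $4$ if necessary, $n_1$ and $n_3$ have the same class, and one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $n_2$ and $n_4$ have the same class, and their stage is $j-1$ or $j$;
\item $n_2$ and $n_4$ both have stage at most $j-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The digits of $\tau_1+\tau_2-\tau_3-\tau_4$ lie in $(-4H,4H)$. Therefore
\[
\omega:=\tau_1+\tau_2-\tau_3-\tau_4+4H\big(e_{N(n_1)}+e_{N(n_2)}-e_{N(n_3)}-e_{N(n_4)}\big)
\]
has digits in $(-12H,12H)$, so it is reduced. Each $x_a$ differs from $\val{\tau_a+4He_{N(n_a)}}$ by at most $n_a<D_j$, and so \eqref{eq:quad} gives $|\val\omega|<4D_j$.

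Take a class of stage $j-1$ or $j$, and let $N$ be its value of $N(n)$. By \eqref{eq:marker} we have $B^N\ge8D_j$, so $\omega^{(N)}=0$ by Lemma \ref{lem:digits}. A nonzero multiple of $4H$ cannot be cancelled by a number in $(-4H,4H)$. Hence this class occurs equally often among $n_1,n_2$ and among $n_3,n_4$. As this holds for every class of stage $j-1$ or $j$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:near}
Assume $\cE_1$. In case \textup{(a)} of Lemma \ref{lem:classes}, we have $x_1\in\{x_3,x_4\}$.
\end{lemma}

\begin{proof}
The terms $\sigma(n_a)$ cancel in \eqref{eq:quad}. So the reduced vector $\zeta=\tau_1+\tau_2-\tau_3-\tau_4$ has $|\val\zeta|\le2D_j$. All four stages are at least $j-1$, so condition (i) gives $f_i(\zeta)=0$ for $0\le i<d_j$. By $\cE_1$ we have $\zeta=0$, and the equation splits:
\begin{equation}\label{eq:split}
\tau_1+\tau_2=\tau_3+\tau_4,\qquad \delta_1n_1-\delta_3n_3=\delta_4n_4-\delta_2n_2 .
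\end{equation}

Call an index $i$ \emph{common} if it occurs in condition (iii) for all four $n_a$. The indices $j$ and $j+1$ are common, and so is $j+2$ when all four stages equal $j$. For a common index $i$, write $r_a=[n_a\bmod m_i]$ and $w_a=z_i(n_a)$. Applying $h_i$ to the first equation in \eqref{eq:split} gives
\begin{equation}\label{eq:squares}
(w_1-w_3)(w_1+w_3)\equiv(w_4-w_2)(w_4+w_2)\pmod{p_i}.
\end{equation}
A class fixes the parity of $\lfloor n/m_i\rfloor$. Therefore, for either choice of sign,
\begin{equation}\label{eq:parity}
n_1\pm n_3\equiv r_1\pm r_3,\qquad n_4\pm n_2\equiv r_4\pm r_2\pmod{2m_i}.
\end{equation}
There are three cases, according to the signs $\delta_a$.

\smallskip
\textit{Case I.} $\delta_1=\delta_3$ and $\delta_2=\delta_4$. Put $\rho=\delta_1\delta_4$ and
\[
u:=n_1-n_3=\rho(n_4-n_2).
\]
If $u=0$, then $x_1=x_3$. So suppose that $0<|u|<D_j$. By \eqref{eq:moduli}, at most one of $m_j,m_{j+1},m_{j+2}$ divides $u$.

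Let $i$ be a common index with $m_i\nmid u$. By \eqref{eq:parity}, the integers $r_1-r_3$ and $\rho(r_4-r_2)$ are congruent to $u$ modulo $2m_i$. Both lie in $(-m_i,m_i)$, so they are equal and nonzero. Thus
\[
w_1-w_3=\rho(w_4-w_2)\not\equiv0\pmod{p_i},
\]
and \eqref{eq:squares} gives $w_1+w_3\equiv\rho(w_4+w_2)\pmod{p_i}$. Both sums lie in $(0,8m_i)$, while $p_i>16m_i$. Hence $\rho=1$ and the two sums are equal. It follows that $w_1=w_4$. So $n_4$ has stage $j$, and $m_i\mid n_1-n_4$.

There is at least one such $i$ in $\{j,j+1\}$, so all four stages equal $j$. Then three indices are common, and there are at least two such $i$. By \eqref{eq:moduli}, $n_1=n_4$. Since $\rho=1$, we conclude that $x_1=x_4$.

\smallskip
\textit{Case II.} $\delta_1=-\delta_3$ and $\delta_2=-\delta_4$. Now \eqref{eq:split} gives $\delta_1=\delta_4$ and $n_1+n_3=n_2+n_4$. This sum is at least $2D_{j-1}$, so $n_2$ and $n_4$ have stage $j$.

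Let $i\in\{j,j+1\}$. By \eqref{eq:parity}, $r_1+r_3$ and $r_4+r_2$ are congruent modulo $2m_i$. They lie in $[0,2m_i)$, so they are equal. Hence $w_1+w_3=w_4+w_2$, and this number lies in $(0,p_i)$. Cancelling it in \eqref{eq:squares} gives $w_1-w_3\equiv w_4-w_2\pmod{p_i}$, and so $w_1=w_4$. Thus $m_jm_{j+1}\mid n_1-n_4$. Therefore $n_1=n_4$ and $x_1=x_4$.

\smallskip
\textit{Case III.} One of the index pairs $\{1,3\}$ and $\{2,4\}$, say $\{a,b\}$, carries opposite signs, and the other, say $\{a',b'\}$, carries equal signs. By \eqref{eq:split},
\[
|n_{a'}-n_{b'}|=n_a+n_b .
\]
Let $t$ be the level of $n_a$ and $n_b$. The last equation shows that the common level of $n_{a'}$ and $n_{b'}$ is at least $t$. Also $t\ge d_{j-2}$. So condition (ii) with $i=t$ applies to all four vectors, and by \eqref{eq:split} the integer
\[
F:=\lfloor n_1/P^t\rfloor+\lfloor n_2/P^t\rfloor-\lfloor n_3/P^t\rfloor-\lfloor n_4/P^t\rfloor
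\]
is divisible by $q$. On the other hand,
\[
n_1+n_2-n_3-n_4=\pm(n_a-n_b)\pm(n_a+n_b)\in\{\pm2n_a,\pm2n_b\}.
\]
So $(n_1+n_2-n_3-n_4)/P^t$ has absolute value in $[2,2P)$. It differs from $F$ by less than $2$. Hence $0<|F|<2P+2<q$, a contradiction. Case III is therefore impossible.
\end{proof}

\section{\texorpdfstring{$\cS$}{S} is a perfect difference set with positive probability}\label{sec:perfect}

We compare the number of candidates for $n$ with the number of bad candidates.

\subsection{Auxiliary lemmas}
Let $\cE_2$ be the event that every $n\in\N$, of level $t$ and stage $j$ say, has at least
\begin{equation}\label{eq:many}
\frac12D_j^{3\eps}\max\Big\{1,\frac{nD_{j-2}^2}{W_t}\Big\}
\end{equation}
candidates.

\begin{lemma}\label{lem:E2}
We have $\PP(\cE_2)\ge3/4$.
\end{lemma}

\begin{proof}
For each level $t$, of stage $j$, apply Lemma \ref{lem:fibres} to $\Lambda_t$ and to every $\ell$ with $H^\ell\ge D_j^{3\eps}W_t$. For fixed $t$, the failure probabilities add up to at most $4D_j^{-3\eps}$. The total is at most $\sum_{j\ge1}4d_jD_j^{-3\eps}$, which is below $1/4$ for large $d$. If no failure occurs, then \eqref{eq:length} gives the bound \eqref{eq:many}.
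\end{proof}

Now fix $n$, of level $t$ and stage $j$, and let $1\le k\le j-2$. The points added in stages $1,\ldots,k$ are determined by the homomorphisms
\begin{equation}\label{eq:old}
f_i\quad(i<d_{k+1}),\qquad g_i\quad(i<d_k),\qquad h_i\quad(i\le k+2).
\end{equation}
Write $\Lambda_t=(\Lambda',\Lambda'')$, where $\Lambda'$ consists of the components that appear in \eqref{eq:old}, and split $\psi=(\psi',\psi'')$ in the same way. Thus $\Lambda'$ consists of the $f_i$ with $i<d_{k+1}$, together with $h_j$ if $k=j-2$. The homomorphism $\Lambda''$ is independent of \eqref{eq:old}, and its target group $G_{t,k}$ has order
\begin{equation}\label{eq:G}
|G_{t,k}|=
\begin{cases}
W_t/q^{d_{k+1}},&k\le j-3,\\
W_t/(q^{d_{k+1}}p_j),&k=j-2.
\end{cases}
\end{equation}

Call a pair $(n',\xi)\in\N\times V$ \emph{$k$-relevant} if the following three conditions hold:
\begin{itemize}
\item $n'<n$, the level of $n'$ is $t$, and the digits of $\xi$ lie in $(-2H,2H)$;
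\item $\Lambda'(\xi)=\psi'(n)-\psi'(n')$;
\item there are signs $\delta,\delta',\rho$, a point $y$ added in stage $k$, and a point $y'$ added in a stage at most $k$, such that
\begin{equation}\label{eq:relevant}
\val\xi+\frac{\delta n-\delta'n'}2=\rho(y-y').
\end{equation}
\end{itemize}
Put
\[
\cZ_{n,k}:=\big\{(\xi,\ \psi''(n)-\psi''(n')):\ (n',\xi)\text{ is $k$-relevant}\big\},
\]
and let $Y_{n,k}$ be the number of $\xi$ with $(\xi,\Lambda''(\xi))\in\cZ_{n,k}$. The set $\cZ_{n,k}$ is finite by Lemma \ref{lem:digits}, and it depends only on the homomorphisms \eqref{eq:old}.

\begin{lemma}\label{lem:bad}
Assume $\cE_1$, and suppose that $n\notin\cS_{n-1}-\cS_{n-1}$. Then $n$ has at most $\sum_{1\le k\le j-2}Y_{n,k}$ bad candidates. In particular, it has none if $j\le2$.
\end{lemma}

\begin{proof}
Let $\tau$ be a bad candidate. Then $\cS_{n-1}\cup\{x^\pm(n,\tau)\}$ contains a solution of $x_1+x_2=x_3+x_4$ with $\{x_1,x_2\}\cap\{x_3,x_4\}=\emptyset$. Since $\cS_{n-1}$ is a Sidon set, we may assume that $x_1$ is one of $x^\pm(n,\tau)$. The solution has the form \eqref{eq:quad} with $n_1=n$ and all $n_a\le n$, where $\tau_a=\tau$ if $n_a=n$ and $\tau_a=\tau(n_a)$ otherwise.

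By Lemmas \ref{lem:classes} and \ref{lem:near}, we may assume that $n':=n_3$ has the class of $n$, and that $n_2,n_4$ have stage at most $j-2$. If $n'=n$, then $x_4-x_2=x_1-x_3=\pm n$, contrary to the hypothesis. So $n'<n$.

Let $k$ be the larger of the stages of $n_2$ and $n_4$, and put $\xi=\tau-\tau(n')$. Then
\begin{equation}\label{eq:xi}
\Lambda_t(\xi)=\psi(n)-\psi(n').
\end{equation}
Since $\sigma(n)=\sigma(n')$, the equation $x_1-x_3=x_4-x_2$ has the form \eqref{eq:relevant}. Hence $(n',\xi)$ is $k$-relevant, and $\xi$ is counted by $Y_{n,k}$.

It remains to see that $\xi$ determines $\tau$. By \eqref{eq:xi}, it determines $z_i(n')^2$ modulo $p_i$ for $i=j,j+1$. As $0<z_i(n')<p_i/2$, it determines $n'$ modulo $m_jm_{j+1}$, and hence $n'$ itself by \eqref{eq:moduli}. Finally, $\tau=\xi+\tau(n')$.
\end{proof}

The next lemma is the main count. When $k=j-2$, the homomorphism $h_j$ has already been used, so the factor $p_j$ has to be saved algebraically.

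\begin{lemma}\label{lem:count}
Assume $\cE_1$. For $1\le k\le j-2$,
\[
\frac{|\cZ_{n,k}|}{|G_{t,k}|}\le C\,d_jD_j^{\eps}\,\frac{nD_{j-2}^2}{W_t},
\]
where $C$ is an absolute constant, independent of $d$.
\end{lemma}

\begin{proof}
We count the $k$-relevant pairs. In \eqref{eq:relevant}, write
\[
y=\sigma(v)+\val{\tau(v)}+\frac{\delta''v}2,
\]
where $v$ has stage $k$ and $\delta''$ is a sign. Fix the four signs, the class of $v$ and the point $y'$. There are $O(d_kD_k)$ ways to do this. Put $\zeta=\xi-\rho\tau(v)$. Then \eqref{eq:relevant} becomes
\begin{equation}\label{eq:zeta}
\val\zeta=A+\frac{\delta'n'+\rho\delta''v}2,\qquad A:=\rho\big(\sigma(v)-y'\big)-\frac{\delta n}2,
\end{equation}
and $A$ is now fixed.

The vector $\zeta$ has digits in $(-4H,4H)$, satisfies $f_i(\zeta)=0$ for $i<d_{k+1}$, and has $|\val\zeta-A|\le n$. The difference of two distinct vectors with these properties is reduced, so by $\cE_1$ their values differ by more than $2D_{k+1}$. Since $n\ge D_{j-1}\ge D_{k+1}$, there are at most $2n/D_{k+1}$ choices of $\zeta$. Fix one of them. Then $v$ determines $n'$ by \eqref{eq:zeta}, and it determines $\xi=\zeta+\rho\tau(v)$. So it suffices to count the possible $v$.

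If $k\le j-3$, we use the trivial bound of $D_k$ choices.

Suppose that $k=j-2$. Put $\theta=\delta'\rho\delta''$ and
\[
w'=z_j(n')\in[m_j,2m_j),\qquad w=z_j(v)\in[3m_j,4m_j),\qquad E=w'+\theta w .
\]
By \eqref{eq:zeta}, the integer $n'+\theta v$ is fixed, so $E$ is fixed modulo $m_j$. Moreover, $E\in[4m_j,6m_j)$ if $\theta=1$, and $E\in(-3m_j,-m_j)$ if $\theta=-1$. Hence $E$ takes at most two values, and neither is divisible by $p_j$. In this case $h_j$ is a component of $\Lambda'$, so $h_j(\xi)\equiv z_j(n)^2-(w')^2$. Also $h_j(\tau(v))\equiv w^2$ by condition (iii). Therefore
\[
h_j(\zeta)+\rho w^2+(E-\theta w)^2-z_j(n)^2\equiv0\pmod{p_j}.
\]
For fixed $E$, the left side is a polynomial in $w$ of degree at most $2$, whose linear coefficient $-2\theta E$ is nonzero modulo $p_j$. It has at most two roots. So $w$ takes at most four values, and $v$ lies in at most four residue classes modulo $m_j$. As $m_j\le D_k$ by \eqref{eq:moduli}, there are at most $8D_k/m_j\le256D_k/p_j$ choices of $v$.

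In both cases, comparison with \eqref{eq:G} gives
\[
\frac{|\cZ_{n,k}|}{|G_{t,k}|}\ll d_kD_k\cdot\frac n{D_{k+1}}\cdot D_k\cdot\frac{q^{d_{k+1}}}{W_t}
\]
with an absolute implied constant. Since $q^{d_{k+1}}\le D_{k+1}^{1+\eps}$, the lemma follows.
\end{proof}

Let $\cE_3$ be the event that
\begin{equation}\label{eq:Y}
Y_{n,k}\le B^s+D_j^\eps\,\frac{|\cZ_{n,k}|}{|G_{t,k}|}
\end{equation}
for every $n$, of level $t$ and stage $j$ say, and every $1\le k\le j-2$.

\begin{lemma}\label{lem:E3}
We have $\PP(\cE_3)\ge3/4$.
\end{lemma}

\begin{proof}
Fix $n$ and $k$, and condition on the homomorphisms \eqref{eq:old}. Then $\cZ_{n,k}$ is a fixed set, and $\Lambda''$ is still a random homomorphism to $G_{t,k}$. By Lemma \ref{lem:tail} with $R=D_j^\eps$, inequality \eqref{eq:Y} fails with probability at most $D_j^{-\eps s}=D_j^{-2}$. Stage $j$ contributes at most $jD_j$ pairs $(n,k)$. So $\cE_3$ fails with probability at most $\sum_{j\ge3}j/D_j$, which is below $1/4$ for large $d$.
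\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We may take $d$ so large that
\[
2j(B^s+Cd_j)<D_j^\eps\qquad\text{for all }j\ge1 .
\]
By Lemmas \ref{lem:E1}, \ref{lem:E2} and \ref{lem:E3}, the events $\cE_1,\cE_2,\cE_3$ hold together with probability at least $1/4$. Fix such an outcome, and let $\cS$ be the Sidon set \eqref{eq:S}.

Let $n$ have level $t$ and stage $j$, and suppose that $n\notin\cS_{n-1}-\cS_{n-1}$. By Lemmas \ref{lem:bad} and \ref{lem:count} and by \eqref{eq:Y}, the number of bad candidates for $n$ is at most
\[
j\Big(B^s+Cd_jD_j^{2\eps}\,\frac{nD_{j-2}^2}{W_t}\Big)<\frac12D_j^{3\eps}\max\Big\{1,\frac{nD_{j-2}^2}{W_t}\Big\}.
\]
Comparing with \eqref{eq:many}, we see that $n$ has a good candidate. So a pair with difference $n$ is added at step $n$.

Thus $n\in\cS_n-\cS_n$ for every $n\in\N$. Since $\cS$ is a Sidon set, it is a perfect difference set, and $a_n\in\cS_n$. Lemma \ref{lem:size} now gives
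\[
a_n\le\max\cS_n\ll n^{2.87}.
\]
This proves the theorem. \qed

\section{Remarks and open problems}\label{sec:remarks}

Theorem \ref{thm:main} settles Problem \ref{prob:CN}, but it does not determine the exact rate of growth that Erd\H{o}s asked about. Let $\kappa_0$ be the infimum of all $\kappa$ for which some perfect difference set has $a_n\ll n^\kappa$. Then
\[
2\le\kappa_0\le2.87 .
\]
The lower bound is not new (see \cite{Bl}), and we recall the reason for it. Suppose that $a_n\ll n^\kappa$ with $1<\kappa<2$. Elements of $\cS$ of size about $x$ are then $\gg x^{1/\kappa}$ apart, so $\cS(x)\ll x^{1-1/\kappa}$. Hence there are $o(M)$ pairs of elements below $2M$. For $x\ge2M$, there are $O(Mx^{1-2/\kappa})$ pairs with difference at most $M$ and larger element in $[x,2x)$. Summing over dyadic $x$, we find that only $o(M)$ of the integers up to $M$ are differences, a contradiction.

\begin{problem}
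Determine $\kappa_0$. In particular, is $\kappa_0\le1+\sqrt2$?
\end{problem}

The number $1+\sqrt2$ is the reciprocal of Ruzsa's exponent. It is out of reach of our construction, since $\beta$ in \eqref{eq:alphabeta} exceeds $5/2$ for every $\gamma>1$. Short stages make the algebraic conditions cheap, while long stages make the distant differences easy to avoid. Our choice of $\gamma$ nearly balances the two costs $\beta$ and $\alpha$.

There is a parallel question for sums. Nathanson \cite{Na03} constructed sets $\mathcal A\subset\Z$ in which every integer $n$ has exactly one representation $n=a+a'$ with $a,a'\in\mathcal A$ and $a\le a'$.

\begin{problem}
For which $\kappa$ can such a set be chosen so that $|a|,|a'|\ll|n|^\kappa$ for all $n\ne0$?
\end{problem}

\end{document}
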